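\documentclass[letterpaper,aps,pra,twocolumn,floatfix,10pt]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\mcF}{\mathcal{F}}
\newcommand{\mcG}{\mathcal{G}}
\newcommand{\mcR}{\mathcal{R}}
\newcommand{\mcC}{\mathcal{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\ket}[1]{\vert #1\rangle}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\vrad}{vrad}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title{Sharp volume contraction laws for fuzzy measurements and coarse
graining}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how much of the state space of a many-body system remains
accessible to a detector that confuses or groups its particles. For
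particle-indexing errors, Pineda \emph{et al.} proposed a double-exponential
contraction of the accessible volume on the basis of a spectral ansatz. We
prove such a contraction for every fuzzy measurement whose error probability
stays bounded away from zero. If $n$ particles of dimension $d$ are labeled
correctly with probability $p\ge d/(d+1)$, the contraction factor per dimension
lies between $\sqrt{2p-1}$ and $p+(1-p)/d^2$, and both bounds are optimal. The
ansatz is asymptotically exact for fully random errors, but gives the wrong
rate for two-body and chain errors. Coarse graining obeys a faster law. For $N$
blocks of $m\ge2$ particles the factor per dimension is asymptotic to
$2e^{1/4}\eta^{(1-1/d^2)N/2}$, with $\eta=(m+d)/[m(d+1)]$. We also obtain the
exact rate and prefactor for arbitrary detection probabilities within a block.
\end{abstract}

\maketitle

\section{Introduction}

The state that an experiment assigns to a quantum system depends on the
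detector as well as on the system. An apparatus of finite resolution reports an
effective state, and some density matrices are never reported, whatever is
prepared. As experiments reach larger numbers of particles, it becomes
important to know how quickly the set of possible reports shrinks.

Limited resolution was proposed by Kofler and Brukner as a route to classical
behavior~\cite{Kofler}, and was later described with quantum
channels~\cite{Duarte}. Pineda, Davalos, Viviescas, and Rosado~\cite{Pineda}
introduced two families of such channels for many-body systems: \emph{fuzzy
measurements} (FMs), which permute the particles at random, and \emph{coarse
graining} (CG), which also discards some of them. They argued that the volume
of accessible states decays doubly exponentially with the number of particles.
Their formula concerns a random ensemble of FMs, assumes that all nontrivial
eigenvalues coincide, and was supported numerically. Subsequent work has
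addressed the effective dynamics~\cite{Castillo} and the distribution of the
effective state~\cite{Uriostegui} when a system is reduced to one particle.

Volumes of sets of states have also been studied in entanglement theory.
Szarek~\cite{Szarek}, and Aubrun and Szarek~\cite{AubrunSzarek}, found the
volume radius of the separable states of $N$ particles up to a factor of order
$\sqrt{N\log N}$. Lancien~\cite{Lancien} computed the mean width of the
extendible states of two parties of large dimension, which bounds their volume
from above.

To our knowledge, the formula of Ref.~\cite{Pineda} has not been proved, its
range of validity is unknown, and the volume accessible under CG has not been
computed. Here we address these three questions. For FMs we prove bounds that
hold for every detector and every number of particles, and that are optimal for
accurate detectors. We then find the contraction rate of the three ensembles of
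Ref.~\cite{Pineda}. For CG by blocks we obtain the asymptotic contraction per
dimension, including its prefactor. In this case the logarithm of the volume
ratio acquires an extra factor proportional to the number of particles. The
results are described in the main text and proved in the appendices.

\section{Fuzzy measurements}

Let $V$ be the Euclidean volume of the set of output states of a channel, and
$V_0$ that of all density matrices on its output space, of dimension $D$. We
measure the contraction per dimension by
\begin{equation}
\nu=(V/V_0)^{1/D^2}.
\end{equation}
Throughout, particles have a fixed dimension $d\ge2$, and $q=d^2$.

Two particles already display the relevant mechanism. A detector that exchanges
them with probability $1-p$ reports $p\rho+(1-p)S_{12}[\rho]$, where $S_{ij}$
is a swap and $P[\rho]=P\rho P^\dagger$. This map has the eigenvalue $2p-1$
with multiplicity $q(q-1)/2$, and its other eigenvalues are $1$. Hence
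$\nu=|2p-1|^{(1-1/q)/2}$, which to first order in $1-p$ equals
\begin{equation}
p_*=p+\frac{1-p}{d^2}.
\end{equation}
The second term appears because a swap leaves a fraction $1/q$ of the ket-bras
of the computational basis unchanged.

For $n$ particles, an FM is any mixture of permutations~\cite{Pineda},
\begin{equation}
\mcF[\rho]=\sum_P p_P\,P[\rho].
\end{equation}
Since it preserves the trace and Hermiticity, $V/V_0=|\det\mcF|$. Let $\tau$ be
the trace of superoperators divided by $q^n$. A permutation with $c(P)$ cycles
fixes $q^{c(P)}$ ket-bras, so
\begin{equation}
\tau(P)=q^{c(P)-n}.
\label{eq:character}
\end{equation}
This is $1$ for the identity, $1/q$ for a swap, and at most $1/q^2$ otherwise.
Moreover $\tau(PQ)\ge\tau(P)\tau(Q)$, because $n-c(P)$ is the least number of
swaps whose product is $P$.

\section{Coarse graining}

Suppose next that the detector sees a block of $m\ge2$ particles as a single
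one, responding to particle $i$ with probability $w_i>0$. It reports
\begin{equation}
\mcC_w[\rho]=\sum_{i=1}^m w_i\rho_i,
\end{equation}
where $\rho_i$ is the reduced state of particle $i$. We call the detector
\emph{unbiased} if all $w_i=1/m$, which is the block scheme of
Ref.~\cite{Pineda}, and \emph{biased} otherwise.

With one block nothing is lost, since $\mcC_w[\sigma^{\otimes m}]=\sigma$. With
two blocks a maximally entangled output is already impossible, as each particle
of one block would have to be maximally entangled with each particle of the
other. For $N$ blocks the channel is $\mcC_w^{\otimes N}$. It is surjective as
a linear map, and its loss of volume comes from the positivity of the input,
so $V/V_0$ is no longer a determinant. For an unbiased detector the input may
be symmetrized within each block. The accessible states are then exactly those
with a symmetric extension to $m$ copies of every party.

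The parameter that controls the volume turns out to be
\begin{equation}
\eta=\frac{1+ds}{1+d},\qquad s=\sum_i w_i^2<1 .
\label{eq:eta}
\end{equation}
For an unbiased detector $\eta=(m+d)/[m(d+1)]$, the shrinking factor of the
optimal $1\to m$ cloner~\cite{Werner}.

\section{Volume contraction}

\subsection{Arbitrary fuzzy measurements}

A fixed relabeling does not change volumes, so we may take the identity to be
the most likely permutation, and call its probability $p$. In
Appendix~\ref{app:bounds} we show that every FM satisfies
\begin{equation}
\nu\le\min\left\{\sqrt{p_*},\ \sqrt p+d^{-2}\right\}.
\label{eq:universal}
\end{equation}
In particular $V/V_0\le p_*^{\,d^{2n}/2}$. The double-exponential contraction
thus needs neither randomness of the weights nor self-averaging of the
spectrum.

For accurate detectors we find the exact range of $\nu$. If $p\ge d/(d+1)$,
which for qubits means $p\ge2/3$, then
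\begin{equation}
\sqrt{2p-1}\ \le\ \nu\ \le\ p+\frac{1-p}{d^2}.
\label{eq:window}
\end{equation}
Both ends are approached as $n\to\infty$. The lower one corresponds to a
detector whose only error is to read the chain backwards, and the upper one to
errors spread over many different swaps. Mixing these two detectors gives every
value in between.

Some restriction on $p$ is necessary. At $p=d/(d+2)$, a detector whose only
error is a cyclic exchange of three particles has $\nu>p_*$.

\subsection{Random, two-body, and chain errors}

The ensembles of Ref.~\cite{Pineda} have the form
\begin{equation}
\mcF=p\openone+(1-p)\sum_{P\in\mathcal S}\frac{u_P}{U}P,
\qquad U=\sum_{P\in\mathcal S}u_P,
\label{eq:ensemble}
\end{equation}
where we take the $u_P$ independent and uniform on $[0,1]$, and fix any
$0<p<1$. The set $\mathcal S$ consists of all permutations (random FM), all
swaps (two-body FM), or the swaps of neighbors (chain FM).

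For the random FM we prove in Appendix~\ref{app:ensembles} that
\begin{equation}
\frac{V}{V_0}=p^{\,d^{2n}-K}
\left[1+O_{\mathbb P}\!\left(\frac{d^{2n}}{\sqrt{n!}}\right)\right].
\label{eq:random}
\end{equation}
Here $K=\binom{d^2+n-1}{n}$, and $O_{\mathbb P}(x_n)$ denotes a random quantity
whose ratio to $x_n$ is bounded in probability. This establishes the ansatz of
Ref.~\cite{Pineda}, with a relative error in the volume itself that tends to
zero.

The other two ensembles behave differently. For both, and for every $0<p<1$,
\begin{equation}
\nu\longrightarrow p+\frac{1-p}{d^2}\quad\text{in probability}.
\label{eq:swaps}
\end{equation}
Applied to them, the ansatz underestimates the volume by a doubly exponential
factor. For any FM $p\openone+(1-p)\sum_e p_eS_e$ built from distinct swaps,
the spectrum has mean $p_*$ and variance
\begin{equation}
\sigma^2=(1-p)^2(1-d^{-4})\sum_e p_e^2 ,
\label{eq:variance}
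\end{equation}
regardless of the geometry. The full spectrum therefore self-averages, a point
left open in Ref.~\cite{Pineda}. Its width is of order $1/n$ for two-body
errors and $1/\sqrt n$ for the chain.

\subsection{Coarse grained states}

For fixed weights $w$ and $N\to\infty$, the channel $\mcC_w^{\otimes N}$ has
\begin{equation}
\nu=[\kappa e^{1/4}+o(1)]\;\eta^{(1-1/d^2)N/2},
\label{eq:cg}
\end{equation}
where $\kappa=2$ for an unbiased detector and $\kappa=1$ for a biased one. The
proof occupies Appendices~\ref{app:block} and~\ref{app:cg}. Thus
$\log(V_0/V)$ is of order $D^2\log D$, whereas for the FMs of
Eqs.~\eqref{eq:window}, \eqref{eq:random}, and \eqref{eq:swaps} it is of order
$D^2$. For qubits grouped without bias in twos and in fours, the cases used in
Ref.~\cite{Pineda} to describe entanglement waves, $\nu$ is asymptotic to
$2e^{1/4}(2/3)^{3N/8}$ and $2e^{1/4}\,2^{-3N/8}$, respectively.

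The jump in $\kappa$ has an algebraic origin. The observables of a block
preserve its symmetric subspace only if the detector is unbiased, and any
leakage out of this subspace is amplified over many blocks. Accordingly, the
convergence in Eq.~\eqref{eq:cg} is not uniform in $w$.

For unbiased blocks of growing size, $\eta$ decreases to $1/(d+1)$. This
matches the fully separable states, for which $\nu$ equals
$(d+1)^{-(1-1/d^2)N/2}$ times a factor between a positive constant and
$O(\sqrt{N\log N})$~\cite{AubrunSzarek}. Since $\eta>1/(d+1)$ for every finite
block, the separable states fill a vanishing fraction of the accessible set.

\section{Conclusions}

We have proved that indexing errors contract the accessible volume at a
double-exponential rate for arbitrary error distributions, and have found the
optimal range of this rate for accurate detectors. The rate depends on the kind
of error: it is $p$ for random permutations and $p+(1-p)/d^2$ for dispersed
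swaps. Coarse graining is more severe, since even the contraction per dimension
vanishes exponentially with the number of blocks. Equation~\eqref{eq:cg} also
gives the asymptotic volume radius of the multipartite extendible states.

A small volume does not by itself imply that states become hard to tell apart.
For $p>1/2$ the triangle inequality gives
$\|\mcF[\rho-\rho']\|_1\ge(2p-1)\|\rho-\rho'\|_1$ for every $n$. The
double exponential then results from a moderate contraction in exponentially
many directions.

We have not found the largest possible $\nu$ for $p<d/(d+1)$, although
Eqs.~\eqref{eq:universal} and \eqref{eq:swaps} show that it tends to $1/d^2$ as
$p\to0$. Coarse graining schemes that do not factor into blocks also remain
open.

\appendix

\section{Bounds for fuzzy measurements}
\label{app:bounds}

Here we prove Eqs.~\eqref{eq:universal} and \eqref{eq:window}. Brackets
$\av{\cdot}$ denote averages over eigenvalues, counted with algebraic
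multiplicity. The first step, which bounds a determinant by a Hilbert--Schmidt
norm, is standard for channels; see Ref.~\cite{WolfCirac}.

\begin{theorem}[Contraction of an arbitrary FM]
Let the identity have the largest weight $p$ in $\mcF$.
(i) Equation~\eqref{eq:universal} holds.
(ii) If $p>1/2$, then $\nu\ge\sqrt{2p-1}$.
(iii) If $p\ge d/(d+1)$, then $\nu\le p_*$.
The bounds in (ii) and (iii) are the best that do not depend on $n$, and the
bound in (iii) fails at $p=d/(d+2)$.
\end{theorem}

\begin{proof}
(i) Draw $P$ and $Q$ independently with the weights of $\mcF$. Let $e_0\le p$
be the probability that $P=Q$, and $e_1$ the probability that they are
neighbors, meaning that $P^{-1}Q$ is a swap. The inequality of arithmetic and
geometric means and Eq.~\eqref{eq:character} give
\begin{equation}
\nu^2\le\tau(\mcF^\dagger\mcF)\le e_0+\frac{e_1}{q}+\frac{1-e_0-e_1}{q^2}.
\label{eq:amgm}
\end{equation}
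The right side is at most $e_0+(1-e_0)/q\le p_*$.

By the Cauchy--Schwarz inequality, $e_1^2$ is at most the probability that $P$
is a neighbor of both $Q$ and a third independent draw $Q'$. A permutation
other than the identity is a product of two swaps in at most three ways, so
distinct $Q,Q'$ have at most three common neighbors. Hence
$e_1^2\le e_0+3p\le4p$, and Eq.~\eqref{eq:amgm} yields
$\nu^2\le(\sqrt p+1/q)^2$.

(ii) We may assume $p<1$. Write $\mcF=p(\openone+t\mcG)$, where $t=(1-p)/p<1$
and $\mcG$ is a mixture of permutations other than the identity. Since
$\|\mcG\|\le1$ and $0\le\tau(\mcG^k)\le1$,
\[
\log\frac\nu p=\sum_{k\ge1}\frac{(-1)^{k+1}t^k}{k}\tau(\mcG^k)
\ge\frac12\log(1-t^2).
\]
This is the claim, as $p^2(1-t^2)=2p-1$. If $\mcG$ is the reversal of the
chain, then $\nu=(2p-1)^{[1-\tau(\mcG)]/2}$ and
$\tau(\mcG)=q^{-\lfloor n/2\rfloor}\to0$, which proves optimality.

(iii) Now $t\le1/d$. Let $\mu=\tau(\mcG)$, and let $b$ be the weight in $\mcG$
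of the permutations that are not swaps. Then
\begin{equation}
0\le\mu\le\frac1q-b\,\frac{q-1}{q^2}.
\label{eq:mu}
\end{equation}
Put $f=p(1+t\mu)$ and $\mathcal Z=t(\mcG-\mu)/(1+t\mu)$, so that
$\mcF=f(\openone+\mathcal Z)$. The eigenvalues $\zeta=x+\mathrm iy$ of
$\mathcal Z$ satisfy
\[
|\zeta|\le r:=\frac{t(1+\mu)}{1+t\mu}\le\frac59,
\]
because $r$ increases with $t\le1/2$ and with $\mu\le1/4$.

We have $\av x=0$. The inequality $\tau(PQ)\ge\tau(P)\tau(Q)$ gives
$\tau(\mcG^2)\ge\mu^2$, so $\av{x^2-y^2}=\tau(\mathcal Z^2)\ge0$. Unitary
triangularization gives $\av{y^2}\le\tau[(\operatorname{Im}\mathcal Z)^2]$,
where $\operatorname{Im}\mathcal Z=(\mathcal Z-\mathcal Z^\dagger)/2\mathrm i$.
Swaps are Hermitian, and any permutation has
$\tau[(\operatorname{Im}P)^2]=[1-\tau(P^2)]/2\le1/2$. The triangle inequality
therefore yields $\av{y^2}\le t^2b^2/2$.

For $r\le5/9$,
\[
\sum_{k\ge3}\frac{r^{k-3}}{k}\le
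\frac13+\frac r4+\frac{r^2}5+\frac{r^3}{6(1-r)}<\frac35 ,
\]
so $\log|1+\zeta|\le x-\frac12(x^2-y^2)+\frac{3r}5(x^2+y^2)$. Averaging, and
using $3r/5<1/2$, we obtain
\[
\log\frac\nu f\le\frac{6r}5\av{y^2}\le\frac35t^3b^2(1+\mu)
\le\frac{51}{80}\,\frac{tb}{q}.
\]
The last step uses $t^2\le1/q$ and $b(1+\mu)\le1+q^{-2}\le17/16$; the bound on
$b(1+\mu)$ given by Eq.~\eqref{eq:mu} is largest at $b=1$. On the other hand,
Eq.~\eqref{eq:mu} gives
\[
\log\frac{p_*}{f}\ge1-\frac f{p_*}\ge\frac{q-1}{q+t}\,\frac{tb}q
\ge\frac23\,\frac{tb}{q}.
\]
Since $51/80<2/3$, we conclude that $\nu\le p_*$. Optimality follows from
Theorem~\ref{thm:ensembles}(ii) with equal weights on all swaps.

Finally, let $\mcG$ be a three-cycle. Its orbits on ket-bras have one or three
elements, and contribute factors $1$ and $p^3(1+t^3)\le1$ to the determinant.
Thus $\nu^3\ge p^3(1+t^3)$. At $p=d/(d+2)$ we have $t=2/d$ and
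\[
1+t^3-\Big(1+\frac tq\Big)^3=\frac tq\Big(1-\frac6{d^3}-\frac4{d^6}\Big)>0,
\]
so $\nu>p_*$.
\end{proof}

\section{Ensembles of fuzzy measurements}
\label{app:ensembles}

We now treat the three ensembles. For $p\le1/2$ the eigenvalues can approach
zero, so concentration of the spectrum alone does not control the determinant.
We use a theorem of Kahan~\cite{Kahan}: if $H$ is Hermitian and $Y$ is any
matrix of the same size, their eigenvalues $\beta_j$ and $\xi_j$ can be paired
so that $\sum_j|\xi_j-\beta_j|^2\le2\|Y-H\|_2^2$.

\begin{theorem}[Contraction rates of the ensembles]
\label{thm:ensembles}
Fix $0<p<1$.
(i) The random FM satisfies Eq.~\eqref{eq:random}.
(ii) Every FM built from swaps satisfies Eq.~\eqref{eq:variance} and, if
$p>1/2$,
\[
\frac{\sigma^2}2\le\log\frac{p_*}{\nu}\le\frac{\sigma^2}{2(2p-1)^2}.
\]
(iii) The two-body and chain FMs satisfy
$\log(\nu/p_*)=O_{\mathbb P}(\ell^{-1/2}\log\ell)$, where $\ell=|\mathcal S|$.
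\end{theorem}

\begin{proof}
In each ensemble, $|\mathcal S|/4\le U\le|\mathcal S|$ with probability tending
to one.

(i) The superoperator $\Pi=\sum_PP/n!$ is an orthogonal projector of rank $K$.
We have $\sum_Pu_PP/U=\Pi+\Delta$, with
\[
\Delta=\frac1U\sum_P\Big(u_P-\frac12\Big)P(\openone-\Pi),
\]
and $\Delta\Pi=\Pi\Delta=0$. Hence
$\det\mcF=p^{q^n-K}\det(\openone+t\Delta)$, where $t=(1-p)/p$. Independence
gives $\E\|U\Delta\|_2^2=n!\,(q^n-K)/12$. Therefore
$\|\Delta\|_1\le q^{n/2}\|\Delta\|_2=O_{\mathbb P}(q^n/\sqrt{n!})$, and the
claim follows from $|\det(\openone+t\Delta)-1|\le e^{t\|\Delta\|_1}-1$.

(ii) The mean and variance follow from $\tau(S_e)=1/q$ and
$\tau(S_eS_{e'})=1/q^2$ for $e\ne e'$. The spectrum lies in $[2p-1,1]$. The
two bounds are the average of Taylor's formula for the logarithm at $p_*$.

(iii) Since $\sum_e(u_e/U)^2\le1/U$, we have $\sigma^2=O_{\mathbb P}(1/\ell)$.
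We construct $q^n$ pairs $(\xi,\beta)$, with $p_*\le|\beta|=O(1)$, such that
$\log(\nu/p_*)=\av{\log|\xi/\beta|}$ and
\begin{equation}
\begin{split}
\av{|\xi-\beta|^2}&=O_{\mathbb P}(1/\ell),\\
\av{\log^2|\xi|}&=O_{\mathbb P}(\log^2\ell).
\end{split}
\label{eq:pairs}
\end{equation}

If $p\ne1/2$, choose a swap $S\in\mathcal S$, with random weight $u$. The
Hermitian map $\mcR=p\openone+(1-p)S$ is invertible. Let $\xi$ and $\beta$ be
the eigenvalues of $\mcR^{-1}\mcF$ and $p_*\mcR^{-1}$. Kahan's theorem gives
$\av{|\xi-\beta|^2}\le2\sigma^2/(2p-1)^2$. Since $U\mcF-u\mcR$ does not depend
on $u$, we can write $\xi_j=(u-z_j)/U$, where the numbers $z_j=O(\ell)$ are
independent of $u$. The second estimate follows from
$\int_0^1\log^2|u-z|\,du\le O(1)+\log^2(1+|z|)$ and Markov's inequality.

If $p=1/2$, let $\xi$ be the eigenvalues of $\mcF$ and $\beta=p_*$. Now
$\mcF=\sum_eu_e(\openone+S_e)/2U$ is a sum of positive semidefinite terms. As
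$(\mathbb C^q)^{\otimes(q+1)}$ contains no nonzero antisymmetric tensor,
$\sum_{i=1}^q(\openone+S_{i,i+1})\ge c_d>0$ for $n>q$. So all $\xi$ lie between
$c_d\min_{i\le q}u_{i,i+1}/2U$ and $1$, and Eq.~\eqref{eq:pairs} holds again.

Pairs with $|\xi-\beta|\le p_*/2$ have
$\bigl|\log|\xi/\beta|\bigr|\le2|\xi-\beta|/p_*$, and contribute
$O_{\mathbb P}(\ell^{-1/2})$ to the average. The other pairs form a fraction
$O_{\mathbb P}(1/\ell)$. By the Cauchy--Schwarz inequality they contribute
$O_{\mathbb P}(\ell^{-1/2}\log\ell)$.
\end{proof}

\section{Observables of a single block}
\label{app:block}

The proof of Eq.~\eqref{eq:cg} rests on a few constants of one block being
strictly smaller than one. Let $O_0=\openone,O_1,\dots,O_{q-1}$ be Hermitian
$d\times d$ matrices with $\tr O_aO_c=d\,\delta_{ac}$. On one block define
\[
A_0=\openone,\qquad A_a=\eta^{-1/2}\sum_iw_iO_a^{(i)}\quad(a\ge1),
\]
where $O^{(i)}$ acts on particle $i$. From $\sum_{a\ge1}O_a^2=q-1$ and
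$\sum_{a\ge1}O_a^{(i)}O_a^{(j)}=dS_{ij}-\openone$ for $i\ne j$, we find
\begin{equation}
\Omega:=\sum_{a\ge0}A_a^2=q-\frac d\eta\sum_{i\ne j}w_iw_j(\openone-S_{ij}).
\end{equation}
Thus $\Omega\le q$, with equality exactly on the symmetric subspace $\Sym$.
Recall that $\Sym$ carries an irreducible representation of $\mathfrak{su}(d)$
whose dimension exceeds $d$.

Let $\varphi$ be the expectation value in the maximally mixed state on $\Sym$.
The marginal of this state on $k$ particles is
$\sum_PP/[d(d+1)\cdots(d+k-1)]$, the sum running over their permutations. For
$a,c\ge1$ this gives
$\eta\,\varphi(A_aA_c)=[s+(1-s)/(d+1)]\delta_{ac}$ and $\varphi(A_a)=0$.
Therefore, for all $a,c$,
\begin{equation}
\varphi(A_aA_c)=\delta_{ac}.
\label{eq:orthonormal}
\end{equation}

\begin{lemma}[Strict contraction within a block]
\label{lem:block}
Let all indices run from $0$ to $q-1$. For every detector,
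\[
\theta:=q^{-1}\Big\|\sum_{a,c}A_aA_c\otimes|c\rangle\langle a|\Big\|<1 .
\]
For an unbiased detector and $k\ge2$,
\[
\gamma_k:=q^{-k}\sum_{a,c_1,\dots,c_k}
|\varphi(A_aA_{c_1}\cdots A_{c_k})|^2<1 .
\]
For a biased detector, $\gamma_2<1$ and
\[
\theta':=q^{-2}\Big\|\sum_aA_a\Omega A_a\Big\|<1 .
\]
\end{lemma}

\begin{proof}
The operator defining $\theta$ is Hermitian. Its expectation in a unit vector
$\sum_a\psi_a\otimes\ket a$ is $\sum_{a,c}\langle A_a\psi_c,A_c\psi_a\rangle$,
whose modulus is at most $\sum_c\langle\psi_c,\Omega\psi_c\rangle\le q$.
Equality requires $\psi_c\in\Sym$ and $A_a\psi_c=\pm A_c\psi_a$ for all $a,c$,
with a common sign. Then $\psi_a=\pm A_a\psi_0$, so $\psi_0\ne0$, and $a=0$
shows that the sign is positive. It follows that $[A_a,A_c]\psi_0=0$.
Commutators span the traceless matrices, so $\sum_iw_i^2Z^{(i)}\psi_0=0$ for
every traceless $Z$. Projecting onto $\Sym$ gives $\sum_iZ^{(i)}\psi_0=0$,
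which contradicts irreducibility. Hence $\theta<1$.

For an unbiased detector the $A_a$ preserve $\Sym$, and we restrict them to it.
By Eq.~\eqref{eq:orthonormal} and Bessel's inequality,
$\sum_a|\varphi(A_aW)|^2\le\varphi(W^\dagger W)$ for
$W=A_{c_1}\cdots A_{c_k}$. The right sides sum to $q^k$, so $\gamma_k\le1$,
with equality only if every $W$ lies in the span of the $A_a$. For $k\ge2$ this
span would then be an algebra of dimension $d^2$ acting irreducibly on $\Sym$.
By Burnside's theorem its dimension would be $(\dim\Sym)^2>d^2$, a
contradiction.

For a biased detector choose $i,j$ with $w_i\ne w_j$. Clearly $\theta'\le1$,
and equality requires a nonzero $\psi\in\Sym$ with all $A_a\psi\in\Sym$. Then,
for $a\ge1$,
\[
0=(\openone-S_{ij})A_a\psi
=\frac{w_i-w_j}{\sqrt\eta}\,(O_a^{(i)}-O_a^{(j)})\psi .
\]
This is impossible, since
$\sum_{a\ge1}(O_a^{(i)}-O_a^{(j)})^2\psi=2(q-d)\psi$.

It remains to bound $\gamma_2$ for a biased detector. The numbers
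$t_{abc}=\tr(O_aO_bO_c)/d$ satisfy $\sum|t_{abc}|^2=q^2$. If an index is zero,
then $\varphi(A_aA_bA_c)=t_{abc}$. Otherwise we expand over the particles on
which the three factors act, and put $s_3=\sum_iw_i^3$. The terms involving
one, two, and three different particles give
\begin{multline*}
\eta^{3/2}\varphi(A_aA_bA_c)=s_3t_{abc}
+(s-s_3)\frac{2t_{abc}+\bar t_{abc}}{d+1}\\
+(1-3s+2s_3)\frac{t_{abc}+\bar t_{abc}}{(d+1)(d+2)} .
\end{multline*}
Thus $\varphi(A_aA_bA_c)=\alpha\operatorname{Re}t_{abc}
+\mathrm i\beta\operatorname{Im}t_{abc}$, with
\[
\alpha=\frac{2+3ds+d^2s_3}{(d+1)(d+2)\eta^{3/2}},\qquad
\beta=\frac{s+ds_3}{(d+1)\eta^{3/2}} .
\]
Since $s_3\le s^{3/2}$, we have $0<\beta\le\sqrt{s/\eta}<1$ and
$0<\alpha\le h(\sqrt s)$, where
\[
h(x)=\frac{\sqrt{d+1}\,(2+3dx^2+d^2x^3)}{(d+2)(1+dx^2)^{3/2}} .
\]
The derivative of $h$ has the sign of $x^2(1-x)$, and $h(1)=1$, so $\alpha<1$.
The $O_a$ do not all commute, so some $t_{abc}$ with nonzero indices is
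nonzero. Hence $\gamma_2<1$.
\end{proof}

\section{Volume of the coarse grained states}
\label{app:cg}

The volume radius $\vrad L$ of a convex body $L\subset\mathbb R^M$ is the
radius of the ball with the same volume. We use two published facts, both
stated in Ref.~\cite{AubrunSzarek}. The first is Urysohn's inequality,
\begin{equation}
\vrad L\le\frac{\E\max_{y\in L}g\cdot y}{\E|g|},
\label{eq:urysohn}
\end{equation}
where $g$ is a standard Gaussian vector. The second, a consequence of the
formula of Ref.~\cite{ZS}, is that the density matrices of dimension $D$ have
Hilbert--Schmidt volume radius $[e^{-1/4}+o(1)]D^{-1/2}$.

The idea of rescaling the traceless directions before applying
Eq.~\eqref{eq:urysohn} comes from Refs.~\cite{Szarek,AubrunSzarek}, and the
reduction of an extendibility problem to a Gaussian matrix from
Ref.~\cite{Lancien}. We bound that matrix with bosonic operators, following the
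approach of Refs.~\cite{BKM,BKNPW}. For the matching lower bound we need to
know that a body which comes close to most of a sphere has nearly the volume of
the ball. We show this with a Jacobian argument of the kind used in mass
transport.

\begin{lemma}[Volume from mean distance]
\label{lem:volume}
Let $L\subset\mathbb R^M$ be a convex body containing the centered ball of
radius $0<r\le1$. Let $\varepsilon$ be the mean distance from a uniformly random
unit vector to $L$. Then, for $0<\delta\le1$,
\[
(1+\delta)\vrad L\ge(\delta r)^{\varepsilon}.
\]
\end{lemma}

\begin{proof}
Let $\pi(y)$ be the point of $L$ nearest to $y$. This map is $1$-Lipschitz and
is the gradient of a convex function. Its Jacobian $J$ is therefore symmetric,
with $0\le J\le\openone$, almost everywhere. Put $\lambda=\delta r$. The map
$y\mapsto\pi(y)+\lambda y$ is injective, because $\pi$ is monotone, and it
sends the unit ball into $L+\delta L=(1+\delta)L$. Concavity of the logarithm
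gives
\[
\log\det(J+\lambda)\ge\tr(\openone-J)\log\lambda .
\]
By the divergence theorem, the mean of $\tr(\openone-J)$ over the ball is $M$
times the mean of $u\cdot[u-\pi(u)]$ over the sphere, and so is at most
$M\varepsilon$. The change of variables formula and Jensen's inequality show
that the volume of $(1+\delta)L$ is at least $\lambda^{M\varepsilon}$ times
that of the unit ball.
\end{proof}

\begin{theorem}[Contraction under coarse graining]
Fix $d\ge2$, $m\ge2$, and positive weights $w$. Then $\mcC_w^{\otimes N}$
satisfies Eq.~\eqref{eq:cg} as $N\to\infty$.
\end{theorem}

\begin{proof}
\emph{Rescaling.} For $\ba\in\{0,\dots,q-1\}^N$ let $O_\ba=\bigotimes_kO_{a_k}$
and $A_\ba=\bigotimes_kA_{a_k}$, and let $|\ba|$ count the nonzero entries. Put
$D=d^N$ and $M=q^N-1$. The coordinates $\tr(\rho O_\ba)$, $\ba\ne0$, multiply
Hilbert--Schmidt distances by $\sqrt D$. In these coordinates the volume radius
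of the set of all states tends to $e^{-1/4}$.

An input $\omega$ gives an output with coordinates
$\eta^{|\ba|/2}\tr(\omega A_\ba)$. The accessible set is thus the image of
\[
L=\big\{(\tr\omega A_\ba)_{\ba\ne0}:\ \omega\text{ a state}\big\}
\subset\mathbb R^M
\]
under a diagonal contraction of determinant $\eta^{Nq^N(1-1/q)/2}$. It suffices
to prove that $\vrad L\to\kappa$.

All product states are accessible, hence so are all separable states. These
include $(\openone\pm O_\ba/\sqrt D)/D$ for $\ba\neq0$, which are positive and
diagonal in a product basis. Their convex hull contains the centered ball of
radius $(DM)^{-1/2}\ge D^{-3/2}$, and therefore so does $L$.

\emph{Upper bound.} Let the $g_\ba$ be independent standard Gaussians,
including $\ba=0$, and set
\[
X=q^{-N/2}\sum_\ba g_\ba A_\ba .
\]
The term $\ba=0$ is a multiple of the identity with mean zero, so
Eq.~\eqref{eq:urysohn} gives $\vrad L\le[1+o(1)]\,\E\|X\|$.

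We identify square-integrable functions of $g$ with the Fock space of $q^N$
bosonic modes~\cite{Janson}. The constant function is the vacuum $\ket0$, and
multiplication by $g_\ba$ is $b_\ba+b_\ba^\dagger$. Then $X=B+B^\dagger$, with
$B=q^{-N/2}\sum_\ba A_\ba\otimes b_\ba$, and
\[
BB^\dagger=(\Omega/q)^{\otimes N}
+q^{-N}\sum_{\ba,\bc}A_\ba A_\bc\otimes b_\bc^\dagger b_\ba .
\]
On the sector with $j$ bosons, $b_\bc^\dagger b_\ba$ is the sum of
$|\bc\rangle\langle\ba|$ over the bosons. The last term is then a sum of $j$
operators, each an $N$th tensor power of norm $\theta^N$. On that sector,
therefore,
\begin{equation}
\big\|BB^\dagger-(\Omega/q)^{\otimes N}\big\|\le j\theta^N .
\label{eq:fock}
\end{equation}

Take $k=N^2$, and let $\tilde B$ be the restriction of $B$ to at most $k$
bosons. Only these sectors contribute to
$\E X^{2k}=\langle0|(B+B^\dagger)^{2k}\ket0$. Consequently
\[
\E\|X\|\le(\E\tr X^{2k})^{1/(2k)}
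\le d^{mN/(2k)}\|\tilde B+\tilde B^\dagger\| .
\]
The first factor tends to one, and Eq.~\eqref{eq:fock} with
Lemma~\ref{lem:block} gives $\|\tilde B\|^2\le1+k\theta^N\to1$. Hence
$\limsup\vrad L\le2$.

For a biased detector we improve this bound. On the sector with $j$ bosons,
$(B^\dagger)^2$ is $\sqrt{(j+1)(j+2)}$ times the map
$\psi\mapsto q^{-N}\sum_{\ba,\bc}A_\bc A_\ba\psi\otimes\ket{\bc,\ba}$, followed
by symmetrization. That map has squared norm $\theta'^N$, so
$\|\tilde B^2\|\le k\theta'^{N/2}\to0$. Let $R$ be the column with entries
$\tilde B$ and $\tilde B^\dagger$. From $\|R^\dagger R\|=\|RR^\dagger\|$ we get
$\|\tilde B^\dagger\tilde B+\tilde B\tilde B^\dagger\|
\le\|\tilde B\|^2+\|\tilde B^2\|$. Thus
\[
\|\tilde B+\tilde B^\dagger\|^2\le\|\tilde B\|^2+3\|\tilde B^2\|\le1+o(1),
\]
and $\limsup\vrad L\le1$.

\emph{Reduction of the lower bound.} Call a random vector \emph{negligible} if
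its mean square norm is exponentially small in $N$. We shall construct a random
operator $\omega\ge0$ whose coordinates $z_\ba=\tr\omega A_\ba$, including
$\ba=0$, satisfy
\begin{equation}
z=c_0\mathbf e_0+c_1q^{-N/2}g+\text{negligible}.
\label{eq:target}
\end{equation}
Here $\mathbf e_0$ is the unit vector of the index $0$, and $c_0,c_1>0$ do not
depend on $N$.

Suppose this is done, put $c=c_1/c_0$, and let a prime remove the component
$\ba=0$. Since $z'\in z_0L$ and $0\in L$, the point $y=z'/\max(z_0,c_0)$ lies
in $L$. It satisfies $|y-z'/c_0|\le|z'|\,|z_0-c_0|/c_0^2$. Now $\E|z'|^2$ is
bounded, while $z_0-c_0$ and $q^{-N/2}|g'|-1$ are negligible. It follows that
$\E\bigl|y/c-g'/|g'|\bigr|$ is exponentially small. As $g'/|g'|$ is uniform on
the sphere, Lemma~\ref{lem:volume} applies to $L/c$ with $\varepsilon$
exponentially small and $\log(1/r)=O(N)$. Letting $N\to\infty$ and then
$\delta\to0$ gives
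\begin{equation}
\liminf\vrad L\ge c_1/c_0 .
\label{eq:liminf}
\end{equation}

Below, $\omega_0$ is the maximally mixed state on $\Sym^{\otimes N}$, and
$\varphi$ also denotes its expectation value. For any coefficients $R$, the
bosonic commutation relations give
\begin{equation}
\Big\|\sum R_{\bc_1\dots\bc_k}b^\dagger_{\bc_1}\cdots b^\dagger_{\bc_k}\ket0
\Big\|^2\le k!\sum|R_{\bc_1\dots\bc_k}|^2 .
\label{eq:wick}
\end{equation}

\emph{Biased detectors.} Take $\omega=(\openone+X)\omega_0(\openone+X)$. By
Eq.~\eqref{eq:orthonormal},
\[
z_\ba=\delta_{\ba0}+2q^{-N/2}g_\ba+\varphi(XA_\ba X).
\]
On one block $\sum_c\varphi(A_cA_aA_c)=q\delta_{a0}$. For $a=0$ this is
$\varphi(\Omega)=q$. For $a\ge1$ it holds because a unitarily invariant linear
functional of a traceless matrix vanishes. Thus $\varphi(XA_\ba X)$ has mean
$\delta_{\ba0}$. What remains lies in the two-boson sector, and by
Eq.~\eqref{eq:wick} its mean square, summed over $\ba$, is at most
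$2\gamma_2^N$. So Eq.~\eqref{eq:target} holds with $c_0=c_1=2$, and
$\vrad L\to1$.

\emph{Unbiased detectors.} Restrict all operators to $\Sym^{\otimes N}$, where
$\varphi$ is the normalized trace and $(\Omega/q)^{\otimes N}=\openone$. Give
random operators the norm $[\E\varphi(Y^\dagger Y)]^{1/2}$, and regard
$Y_k=(B^\dagger)^k\ket0$ as an operator-valued polynomial in $g$. Then
$Y_0=\openone$, $Y_1=X$, and for fixed $k\ge1$ Eq.~\eqref{eq:fock} gives
\begin{align*}
XY_k&=Y_{k+1}+BB^\dagger Y_{k-1}\\
&=Y_{k+1}+Y_{k-1}+O(\theta^N).
\end{align*}
Define the Chebyshev polynomials by $U_0=1$, $U_1=x$, and
$xU_k=U_{k+1}+U_{k-1}$. On any fixed number of sectors $X$ is bounded uniformly
in $N$, so induction yields $U_k(X)=Y_k+O(\theta^N)$.

Write $z(Y)=(\varphi(A_\ba Y))_\ba$. Bessel's inequality gives
$|z(Y)|^2\le\varphi(Y^\dagger Y)$, so $z(U_k(X))-z(Y_k)$ is negligible. Moreover
$z(Y_0)=\mathbf e_0$ and $z(Y_1)=q^{-N/2}g$. For $k\ge2$, Eq.~\eqref{eq:wick}
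gives $\E|z(Y_k)|^2\le k!\,\gamma_k^N$, so $z(Y_k)$ is negligible by
Lemma~\ref{lem:block}.

Fix $l\ge1$, expand $(2+x)^{2l}=\sum_kc_kU_k(x)$, and take
$\omega=(2+X)^{2l}\omega_0\ge0$. Then Eq.~\eqref{eq:target} holds. The $U_k$
are orthonormal for the semicircle law, so
\[
\frac{c_1}{c_0}=
\frac{\int_{-2}^2x(2+x)^{2l}\sqrt{4-x^2}\,dx}
{\int_{-2}^2(2+x)^{2l}\sqrt{4-x^2}\,dx}=\frac{4l}{2l+3}.
\]
Since $l$ is arbitrary, Eq.~\eqref{eq:liminf} gives $\liminf\vrad L\ge2$, which
matches the upper bound.
\end{proof}

The same proof covers unbiased blocks of different sizes $2\le m_k\le m$. Each
$N$th power is replaced by a product of constants drawn from a finite list, and
$\eta^N$ in Eq.~\eqref{eq:cg} becomes $\prod_k\eta_k$.

\begin{thebibliography}{99}

\bibitem{Kofler}
J.~Kofler and \v{C}.~Brukner.
Classical world arising out of quantum physics under the restriction of
coarse-grained measurements.
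\emph{Phys. Rev. Lett.}, 99:180403, 2007.

\bibitem{Duarte}
C.~Duarte, G.~D. Carvalho, N.~K. Bernardes, and F.~de~Melo.
Emerging dynamics arising from coarse-grained quantum systems.
\emph{Phys. Rev. A}, 96:032113, 2017.

\bibitem{Pineda}
C.~Pineda, D.~Davalos, C.~Viviescas, and A.~Rosado.
Fuzzy measurements and coarse graining in quantum many-body systems.
\emph{Phys. Rev. A}, 104:042218, 2021. arXiv:2011.03145.

\bibitem{Castillo}
A.~Castillo, C.~Pineda, E.~S. Navarrete, and D.~Davalos.
Coarse-grained dynamics in quantum many-body systems using the maximum entropy
principle. arXiv:2407.11920, 2024.

\bibitem{Uriostegui}
K.~Uriostegui, C.~Pineda, C.~Chryssomalakos, V.~Rasc\'on Barajas, and
I.~V\'azquez Mota.
Detecting quantum many-body states with imperfect measuring devices.
\emph{Phys. Rev. A}, 113:042425, 2026. arXiv:2512.08150.

\bibitem{Szarek}
S.~J. Szarek.
Volume of separable states is super-doubly-exponentially small in the number of
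qubits. \emph{Phys. Rev. A}, 72:032304, 2005.

\bibitem{AubrunSzarek}
G.~Aubrun and S.~J. Szarek.
Tensor products of convex sets and the volume of separable states on $N$
qudits. \emph{Phys. Rev. A}, 73:022109, 2006. arXiv:quant-ph/0503221.

\bibitem{Lancien}
C.~Lancien.
$k$-extendibility of high-dimensional bipartite quantum states.
arXiv:1504.06459, 2015.

\bibitem{Werner}
R.~F. Werner.
Optimal cloning of pure states. \emph{Phys. Rev. A}, 58:1827, 1998.

\bibitem{WolfCirac}
M.~M. Wolf and J.~I. Cirac.
Dividing quantum channels. \emph{Commun. Math. Phys.}, 279:147, 2008.

\bibitem{Kahan}
W.~Kahan.
Spectra of nearly Hermitian matrices.
\emph{Proc. Amer. Math. Soc.}, 48:11, 1975.

\bibitem{ZS}
K.~\.Zyczkowski and H.-J. Sommers.
Hilbert--Schmidt volume of the set of mixed quantum states.
\emph{J. Phys. A}, 36:10115, 2003.

\bibitem{BKM}
A.~Basu, P.~K. Kothari, and S.~Midha.
Sharp bounds on ground state energy of the SYK model.
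arXiv:2607.27185, 2026.

\bibitem{BKNPW}
A.~S. Bandeira, D.~Kunisky, P.~Nizi\'c-Nikolac, L.~Pesenti, and R.~Wang.
Matrix concentration and equivalent operators on Fock spaces.
arXiv:2610.01982, 2026.

\bibitem{Janson}
S.~Janson.
\emph{Gaussian Hilbert Spaces}. Cambridge University Press, 1997.

\end{thebibliography}

\end{document}
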